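# The Hurwitz problem for abelian differentials in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all strata of abelian differentials that contain a regular origami. This gives an arithmetic formula, valid for every $g\ge2$, for the maximal number $t(g)$ of translations of a genus-$g$ translation surface. We give criteria for which slopes $t(g)/(g-1)$ occur. We also prove that every slope that occurs, including the minimal slope $2$, does so on a set of genera of positive lower density.

## 1. Introduction

Let $t(g)$ be the largest order of a group of automorphisms of a compact genus-$g$ Riemann surface that fixes a nonzero holomorphic 1-form.

A *regular origami* is a normal cover of the square torus branched over one point. It is given by a finite group $G=\langle x,y\rangle$. Suppose that $c=[x,y]$ has order $e=m+1\ge2$ and that $\langle c\rangle$ has index $s$. Then the origami has $es$ translations and lies in the stratum $\mathcal H(m^s)$ of forms with $s$ zeros of order $m$. Its genus satisfies $2g-2=ms$.

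### Previous results

Schlage-Puchta and Weitze-Schmithüsen [SW] proved that $t(g)\le4(g-1)$, with equality exactly when $\gcd(g-1,6)>1$. Flake and Thevis [FlT] determined the strata that occur when $G$ is a $p$-group.

The best previous results I know of are those of Boulanger, Gutiérrez-Romo and Lanneau [BGL]. Let $m(g)$ be the least order of the zeros of a regular origami of genus $g$, with $m(g)=\infty$ if there is none. They prove
$$t(g)=2(g-1)\left(1+\frac1{m(g)}\right).\tag{1}$$
For the sets $\mathsf G(m)=\{g:m(g)=m\}$ they show the following.

- $\mathsf G(m)$ is empty if $3\mid m$, $4\mid m$, $m=2$, or $m=2^\alpha-1>1$.
- $\mathsf G(m)$ contains infinite arithmetic progressions if $m\equiv5\pmod6$ is prime.
- $p^2+1\in\mathsf G(2p)$ for Sophie Germain primes $p\ge5$.
- $\mathsf G(\infty)$ contains $p+1$ and $pq+1$ for distinct primes $p,q\ge5$, and $p^2+1$ for primes $p$ that are not Sophie Germain. These families have density zero.

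They also treat several families of strata. They leave open whether $m=13,14,19,25$ occur, and which genera $p^\alpha+1$ carry regular origamis.

### New results

Call a triple $(k,u,v)$ of odd positive integers **admissible** if $\gcd(u,v)=1$ and

- $\gcd(k,p-1)>1$ for every prime $p\mid u$;
- $\gcd(k,p(p+1))>1$ for every prime $p\mid v$.

In the table below, $r$ is an odd prime power, $\varepsilon=\pm1$, $\mathrm{SL}_3^+=\mathrm{SL}_3$ and $\mathrm{SL}_3^-=\mathrm{SU}_3$.

| Type | $\sigma$ | $\tau$ | Condition | Group of order $\sigma\tau$ |
|---|---|---|---|---|
| 0 | $1$ | $1$ | | trivial |
| I | $2$ | $2$ or $4$ | $3$ divides $k$ | $C_2\times C_2$, $Q_8$ |
| II | $r(r+\varepsilon)$ | $\frac{r-\varepsilon}2$ or $r-\varepsilon$ | $r\ge5$, $r\equiv\varepsilon\pmod4$ | $\mathrm{PSL}_2(r)$, $\mathrm{SL}_2(r)$ |
| III | $r^3(r^3-\varepsilon)$ | $\frac{r^2-1}{\gcd(3,r-\varepsilon)}$ or $r^2-1$ | $r\equiv-\varepsilon\pmod4$ | $\mathrm{PSL}^\varepsilon_3(r)$, $\mathrm{SL}^\varepsilon_3(r)$ |
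| IV | $630$ | $4,8,12$ or $24$ | | $A_7$, $2.A_7$, $3.A_7$, $6.A_7$ |
| V | $990$ | $8$ | | $M_{11}$ |

**Theorem A (all strata).** Let $m,s\ge1$. The stratum $\mathcal H(m^s)$ contains a regular origami if and only if one of the following holds.

(a) Either $4\mid s$, or both $m$ and $s$ are even.

(b) There are an admissible triple $(k,u,v)$, a pair $(\sigma,\tau)$ from the table, and a divisor $w$ of $\tau$ with $\tau/w$ odd and $\gcd(w,uv)=1$, such that
$$m+1=uvw,\qquad s=\sigma\,\frac\tau w\,kv.\tag{2}$$

**Theorem B (all genera).** Let $N=g-1$ be coprime to $6$. (Otherwise $t(g)=4N$ by [SW].) Then $t(g)=2N+2N/m$, where $m$ is the least divisor of $2N$ for which (b) holds with $s=2N/m$ and with $(\sigma,\tau)$ of

- type 0, or
- type II with $r\equiv\varepsilon\pmod{12}$, or
- type III with $r\equiv-\varepsilon\pmod{12}$.

If there is no such divisor, then $t(g)=2N$.

Since $r,k,v$ all divide $N$, this is a finite test in elementary arithmetic.

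**Theorem C (slopes).** Let $1<m<\infty$.

1. If $\mathsf G(m)\ne\emptyset$, then $m\equiv5,10$ or $11\pmod{12}$. In particular, $13,14,19,25$ do not occur.
2. For odd $m$, we have $\mathsf G(m)\neq\emptyset$ if and only if $m\equiv5\pmod6$ and $m+1\in\mathsf G(\infty)$.
3. For even $m$, we have $\mathsf G(m)\ne\emptyset$ if and only if $\mathsf G(m)$ contains some $g\le(m+1)^3$.
4. For $m\le100$, we have $\mathsf G(m)\ne\emptyset$ exactly when $m\equiv5\pmod6$ or $m\in\{10,22,46,58,70,82\}$.

**Theorem D (densities).** For finite $m$, the set $\mathsf G(m)$ has a natural density, which is positive whenever the set is nonempty. The set $\mathsf G(\infty)$ has positive lower density. Thus a positive proportion of all genera carry no regular origami.

## 2. Tools

We write $\nu_p$ for the $p$-adic valuation and $n_p=p^{\nu_p(n)}$. We use the Feit–Thompson theorem, and the fact that a group with cyclic Sylow 2-subgroups has a normal 2-complement. Schur multipliers, outer automorphism groups and maximal subgroups are taken from [ATLAS] and [BHR, Tables 8.1–8.6]. We also use three published results.

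**(T1)** [GW, ABG] A nonabelian simple group $L$ whose Sylow 2-subgroups have a cyclic subgroup of index 2 is one of the simple groups in rows II–V.

**(T2)** [Go], [GT, Lemma 5.1] In a quasisimple group of Lie type of simply connected type, the product of two regular semisimple classes contains every noncentral semisimple element.

**(T3)** [FeT, LS] Let $r$ be an odd prime power and $p\nmid r$ a prime. Suppose a subgroup of $\mathrm{GL}_D(p)$ maps onto $L$.

- If $L=\mathrm{PSL}_2(r)$ with $r\ge11$, then $D\ge(r-1)/2$.
- If $L=\mathrm{PSL}^\varepsilon_3(r)$ with $r\ge5$, then $D\ge r(r-1)$.

In (T3), the Feit–Tits theorem reduces the statement to projective representations of $L$, for which these are the Landazuri–Seitz bounds.

For $L$ as in (T1), write $|L|=\sigma_L\tau_L$ as in the table. Then $\sigma_L\equiv2\pmod4$. The Schur multiplier of $L$ has order $2$, $\gcd(3,r-\varepsilon)$, $6$, $1$ in types II, III, IV, V respectively. The one exception is $A_6=\mathrm{PSL}_2(9)$, where it has order $6$.

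**Lemma 1.** If the order of an element of $L$ is divisible by $|L|_2/2$, then it divides $\tau_L$.

*Proof.* In types II, IV and V this follows from the lists of element orders.

In type III, lift the element to $\mathrm{SL}_3^\varepsilon(r)$. Its 2-part has order at least $8$, and the eigenvalues of this 2-part are permuted by $\lambda\mapsto\lambda^{\varepsilon r}$. Since $(r^3-\varepsilon)_2=2$, this permutation has an orbit of length two. So the eigenvalues are distinct, and the centralizer of the 2-part is a cyclic torus of order $r^2-1$. This torus contains the lift and the centre. ∎

**Lemma 2** (cf. [LOST2]). Elements of order $12$ are commutators in $3.A_7$, but not in $3.A_6$.

*Proof.* Such an element is $zh$, with $z$ central of order $3$ and $h$ of order $4$. By Frobenius' criterion, it is a commutator if and only if $\sum_\chi\chi(zh)/\chi(1)\ne0$. We use the character tables in [ATLAS].

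For $3.A_6$, the nonfaithful characters contribute $1-\frac15-\frac15+\frac19=\frac{32}{45}$. The two faithful families contribute $\frac13+\frac13+\frac19-\frac1{15}=\frac{32}{45}$ times the two primitive cube roots of unity. The total is $0$.

For $3.A_7$, the nonfaithful characters contribute $1-\frac1{15}-\frac1{21}+\frac1{35}=\frac{32}{35}$. Each of the two faithful families has degrees $6,15,15,21,21,24,24$. Over the faithful characters, $\sum|\chi(h)|^2=8$ and $\sum\chi(1)^{-2}<0.1$. Their contribution therefore has modulus less than $\sqrt{0.8}<\frac{32}{35}$. ∎

## 3. Theorem A: constructions

Put $e=m+1$. In case (a), take $C_e\rtimes C_s$ if $e$ is odd and $s$ is even, and take $C_{2e}\rtimes C_{s/2}$ if $4\mid s$. The action is by inversion, and the standard generators have commutator of order $e$ (compare [BGL]). We turn to (b).

**Lemma 3.** For an admissible triple $(k,u,v)$, there is a metabelian group $M=\langle x,y\rangle$ of order $kuv^2$ in which $[x,y]$ has order $uv$. It maps onto $\mathbb Z/k$ by $x\mapsto1$, $y\mapsto0$.

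*Proof.* For each $p^a\,\|\,uv$ we choose a ring $A_p$ and a unit $\xi_p\in A_p$.

- If $p\mid u$, take $A_p=\mathbb Z/p^a$, and $\xi_p$ of prime order dividing $\gcd(k,p-1)$.
- If $p\mid v$ and $p\nmid k$, take the unramified quadratic extension of $\mathbb Z/p^a$, and $\xi_p$ of prime order dividing $\gcd(k,p+1)$. This order is odd, so the residue of $\xi_p$ lies outside $\mathbb F_p$.
- If $p\mid v$ and $p\mid k$, take $A_p=\mathbb Z/p^{a+1}$ and $\xi_p=1+p$, which has order $p^a$.

In each case $A_p=\mathbb Z[\xi_p]$, and $\xi_p-1$ has additive order $p^a$.

Put $n=k\prod_{p\mid\gcd(k,v)}(v_p/p)$, so that $\xi_p^n=1$ for all $p$. Let $M=(\bigoplus A_p)\rtimes\langle x\rangle$, where $x$ has order $n$ and acts on $A_p$ as multiplication by $\xi_p$. Take $y=(1,\dots,1)$. Then $x,y$ generate $M$, we have $|M|=kuv^2$, and $[x,y]=(\xi_p-1)_p$ has order $uv$. ∎

**Lemma 4.** Let $P$ be a group of type II–V in the table, and let $w\mid\tau$ with $\tau/w$ odd. Exclude the cases $(P,w)=(\mathrm{PSL}_2(r),2)$ and $(\mathrm{SL}_2(r),4)$, and in type IV assume $w=\tau$. Then $P$ has a generating pair whose commutator has order $w$.

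*Proof.* A pair generates $P$ as soon as it generates $L=P/Z(P)$.

In types II and III we use (T2), in the manner of [FMP]. Work in $\mathrm{SL}_2(r)$ or $\mathrm{SL}^\varepsilon_3(r)$. Choose $c$ in a cyclic torus of order $r-\varepsilon$ or $r^2-1$ respectively, such that its image in $P$ has order $w$. Let $\mathcal C$ be the class of a generator of a cyclic torus of order $r+\varepsilon$ or $r^2+\varepsilon r+1$ respectively. By (T2), $c\in\mathcal C\mathcal C^{-1}$, so $c=[x,y]$ with $x\in\mathcal C$. Let $H$ be the image of $\langle x,y\rangle$ in $L$.

*Type II.* The group $H$ contains an element of odd order $(r+\varepsilon)/2$. If $H\ne L$, then by Dickson's list $H$ lies in a Borel subgroup, a dihedral group of order $r+\varepsilon$, $A_4$, $S_4$ or $A_5$. None of these has an element of even order at least $4$ in its derived subgroup. The image of $c$ is such an element of $H'$, so $H=L$.

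*Type III.* The group $H$ contains elements of orders $8$ and $\theta=(r^2+\varepsilon r+1)/\gcd(3,r-\varepsilon)$. The number $\theta$ is coprime to $6r(r^2-1)$. We go through the maximal subgroups of $L$.

- The reducible, imprimitive, orthogonal, subfield and extraspecial-type subgroups have no element of order $\theta$.
- The normalizer of the torus of order $\theta$ has odd order.
- The groups $\mathrm{PSL}_2(7)$, $A_6$ and $A_7$ have no element of order $8$.
- The subgroup $A_6.2$ of $\mathrm{PSU}_3(5)$ has no element of order $\theta=7$.

So $H=L$.

*Type IV.* By Lemma 2 there is a pair in $3.A_7$ with commutator of order $12$. The only maximal subgroups of $A_7$ whose derived subgroups contain an element of order $4$ are $A_6$ and $\mathrm{PSL}_2(7)$. Their preimages $3.A_6$ and $C_3\times\mathrm{PSL}_2(7)$ have no commutator of order $12$. So the pair generates $3.A_7$.

Lift the pair to $6.A_7$. Elements of order $4$ in $A_7$ lift to order $8$ in $2.A_7$. Hence the commutator has order $4d$ in $d.A_7$ for each $d\mid6$.

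*Type V.* An element of order $8$ in $M_{11}$ is a commutator $[x,y]$, by [LOST1]. The maximal subgroups of $M_{11}$ have derived subgroups $A_6$, $\mathrm{PSL}_2(11)$, $3^2{:}4$, $A_5$ and $\mathrm{SL}_2(3)$. None has an element of order $8$, so $x,y$ generate $M_{11}$. ∎

To realize (2), we need a group of order $\sigma\tau kuv^2$ with a generating pair whose commutator has order $uvw$.

In type 0, take $M$.

In type I we have $w=\tau$. Let $T=A_4$ or $\mathrm{SL}_2(3)$. It is generated by an element $x_1$ of order $3$ and an element $y_1$ of order $\tau$, and $[x_1,y_1]$ has order $\tau$. The largest quotient of $T$ of odd order is $C_3$. By Goursat's lemma, $(x_1,x)$ and $(y_1,y)$ generate the fibre product $T\times_{C_3}M$, which has the required order.

In the cases covered by Lemma 4, take $P\times M$. The factors have no common nontrivial quotient, so the paired generators generate the product.

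The excluded cases reduce to those already treated. In type II we have $3\mid\sigma\tau/w$, so the same stratum has type I data $(2,w)$, with $k$ replaced by $k\sigma\tau/(2w)$. In type IV with $\tau=3w$, replace $(\tau,k)$ by $(w,3k)$. This proves sufficiency.

## 4. Commutators in solvable groups

Let $p$ be an odd prime. A noncyclic $p$-group $P$ has a normal subgroup $C_p\times C_p$ [Hu, III.7.5], which lies in the second centre $Z_2(P)$. Since $Z_2(P)$ has class at most two, we obtain:

**(F)** If $P$ is a noncyclic $p$-group, then its characteristic subgroup $\Omega_1(Z_2(P))$ has exponent $p$ and order at least $p^2$.

Recall also that if $R$ is solvable and $O_{p'}(R)=1$, then $C_R(O_p(R))\le O_p(R)$.

The next lemma extends the bound of [FlT] from $p$-groups to solvable groups.

**Lemma 5.** Let $H$ be solvable with $\mathrm{Hom}(H,\mathbb F_p^\times)=1$, and let $z\in H'$ have order $p^a$. Then $\nu_p|H|\ge2a$. If equality holds, then $p\nmid|H/H'|$. If equality holds and $a\ge1$, then $H$ maps onto an irreducible subgroup of $\mathrm{SL}_2(p)$.

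*Proof.* We use induction on $|H|$. We may assume $a\ge1$ and $O_{p'}(H)=1$.

Suppose $P=O_p(H)$ is cyclic. Then $H/P$ embeds in $\mathrm{Aut}(P)$, so it is a $p$-group by hypothesis. Thus $H=P$ is abelian, contradicting $a\ge1$.

By (F), there is therefore a normal subgroup $V$ of $H$ of exponent $p$ and order at least $p^2$. The image of $z$ in $H/V$ has order at least $p^{a-1}$. Induction gives $\nu_p|H|\ge2+2(a-1)$.

Suppose equality holds. Then $|V|=p^2$ and equality holds for $H/V$, so $H/V$ has no quotient of order $p$.

Assume that $V$ is a reducible $H$-module. Its composition factors are then trivial, so $H/V$ acts on $V$ through a $p$-group, and hence trivially. Factoring out a subgroup of $V$ of order $p$ that meets $\langle z\rangle$ trivially contradicts the inequality already proved.

So $V$ is irreducible. Then $V\le H'$, which gives $p\nmid|H/H'|$. The determinant of the action on $V$ is trivial by hypothesis. ∎

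Let $k_0$ be odd and squarefree, and let $a\ge1$. Say that an integer $h$ **covers** $p^a$, relative to $k_0$, if one of the following holds:

- **(C1)** $\nu_p(h)\ge2a+1$;
- **(C2)** $\nu_p(h)\ge a+\nu_p(k_0)$ and $\gcd(k_0,p-1)>1$;
- **(C3)** $\nu_p(h)\ge2a+\nu_p(k_0)$ and $\gcd(k_0,p+1)>1$.

For $p=3$ only (C1) is possible.

**Corollary 6.** Let $H$ be solvable, and let $k_0$ be the product of the primes dividing $|H/H'|$. Assume that $k_0$ is odd, and that either $|H|$ is odd or $3\mid k_0$. If $H'$ has an element of order $p^a>1$, then $|H|$ covers $p^a$.

*Proof.* If $\gcd(k_0,p-1)>1$, then (C2) follows from $|H|=|H'|\,|H/H'|$. Otherwise Lemma 5 applies, and either (C1) holds or we are in its equality case. In the equality case $p\nmid k_0$.

If $|H|$ is odd, note that an irreducible subgroup of $\mathrm{SL}_2(p)$ of odd order is cyclic, of order dividing $p+1$. If instead $3\mid k_0$, then $p\not\equiv0,1\pmod3$, so $3\mid p+1$. In both cases (C3) holds. ∎

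## 5. Theorem A: necessity

Let $G=\langle x,y\rangle$, and let $c=[x,y]$ have order $e$ and generate a subgroup of index $s$. Suppose (a) fails. Since $(e-1)s$ is even, either $e$ and $s$ are both odd, or $e$ is even and $s\equiv2\pmod4$.

Let $k_0$ be the product of the primes dividing $|G/G'|$. In every quotient of $G$, the index of the image of $\langle c\rangle$ divides $s$.

### 5.1. The prime 2

Suppose $e$ is even. As observed in [BGL], a Sylow 2-subgroup $S$ has a cyclic subgroup $S_0\le\langle c\rangle$ of index 2.

*The group $G$ has no subgroup of index 2.* Such a subgroup would contain $c$, so it would have $S_0$ as a Sylow subgroup and would have a normal 2-complement. Then $G$ would map onto $S$, with $|S:S'|\le2$. This forces $S$ to be cyclic, although $c$ has nontrivial image in $S'$.

In particular, $k_0$ is odd.

*Every normal subgroup $B$ with noncyclic Sylow 2-subgroups has odd index.* Indeed, $S=S_0(S\cap B)$, so $G/B$ has cyclic Sylow 2-subgroups. It also has no subgroup of index 2.

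**The solvable case.** Put $\bar G=G/O_{2'}(G)$ and $P=O_2(\bar G)$. If $P$ were cyclic, $\bar G$ would be a nontrivial 2-group, which is impossible. So $P$ has odd index, and $P\cong S$.

The nontrivial odd-order group $\bar G/P$ acts faithfully on $P/\Phi(P)\cong C_2^2$. It therefore has order $3$ and permutes the three maximal subgroups of $P$ transitively. All three are then cyclic, so $S\cong C_2^2$ or $Q_8$. Thus
$$3\mid k_0,\qquad e_2\in\{2,4\},\qquad|G|_2=2e_2.\tag{3}$$

**The nonsolvable case.** Let $R$ be the solvable radical of $G$, and let $K$ be the last term of the derived series. The Sylow 2-subgroups of $K$ are noncyclic, so $|G/K|$ is odd. Since $|G/R|$ is even, $R$ has cyclic Sylow 2-subgroups.

A minimal normal subgroup of $G/R$ is nonabelian and has odd index, so it equals $L:=KR/R$. The structure of $S$ forces $L$ to be simple. Hence (T1) applies, and $G/R\le\mathrm{Aut}(L)$.

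Modulo its normal 2-complement, $K\cap R$ is a cyclic normal subgroup of a perfect group, and so is central. Hence
$$|K\cap R|_2\ \text{ divides the order of the Schur multiplier of }L.\tag{4}$$

The group $E=G/KR$ is a subgroup of $\mathrm{Out}(L)$ of odd order. It is abelian in all cases, and trivial for $A_6$ and $A_7$. In type III it embeds in $C_3\times C_f$, where $r=r_0^f$ with $r_0$ prime.

So $c\in KR$. By Lemma 1, the order of the image of $c$ in $L$ divides $\tau_L$.

### 5.2. Odd primes in the nonsolvable case

**Proposition 7.** Let $G$ be nonsolvable, and put $h=|G|/|L|$. Let $p$ be an odd prime with $p^a\,\|\,e$ and $p^a\nmid\tau_L$. Then $h$ covers $p^a$, except possibly in the following situation:

**(X)** $p=3$ divides $|K\cap R|$, we have $3^a\mid3\tau_L$, and $L$ is either $A_7$ or of type III with $3\mid r-\varepsilon$.

*Proof.* Let $p^b$ be the $p$-part of the order of the image of $c$ in $L$. Then $b<a$.

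We use the following observation, both in $G$ and in its quotients by normal subgroups contained in $R$:
$$O_{p'}(R)=1\ \text{ and }\ [K,O_p(R)]=1\quad\Longrightarrow\quad[K,R]=1.\tag{5}$$
Indeed, $[K,R]\le C_R(O_p(R))\le O_p(R)$, so $[R,K,K]=1$. The three subgroups lemma and $K=K'$ give (5).

**Case 1: $p\nmid|K\cap R|$.** The group $G/(K\cap R)$ embeds in $G/R\times G/K$. Since $b<a$, the order of $c$ in $G/K$ is divisible by $p^a$. Now apply Corollary 6 to $G/K$. This group has the same abelianization as $G$, and its order divides $h$.

**Case 2: $p$ divides $|K\cap R|$, and $K$ centralizes every chief factor of $G$ of $p$-power order.** We prove that (C1) or (X) holds. Neither statement changes on factoring out $O_{p'}(R)$, so assume $O_{p'}(R)=1$.

The perfect group $K$ stabilizes a normal series of $O_p(R)$, so it centralizes $O_p(R)$. By (5), $[K,R]=1$. Thus $Z=K\cap R$ is a nontrivial central $p$-subgroup of $K$.

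By the list of Schur multipliers, $p=|Z|=3$, and $L$ is $A_6$, $A_7$, or of type III with $3\mid r-\varepsilon$. Also $|R|$ is odd, since $R/Z$ embeds in $G/K$. Write $c=c_Kc_R$ with $c_K\in K$ and $c_R\in R$. The order of $c_K$ divides $3\tau_L$.

Suppose $L=A_6$ or $A_7$. Then $G=KR$, and we may choose $c_K$ and $c_R$ to be commutators in $K$ and $R$ respectively. For $A_6$, Lemma 2 shows that $c_K$ has order $4$. For $A_7$, either (X) holds or $a\ge2$. So, unless (X) holds, $3^a$ divides the order of $c_R$. Corollary 6 applied to $R$ gives (C1).

Now suppose $L$ has type III and (X) fails. Then $3^a\nmid r^2-1$ and $a\ge2$. So $c_R\in G'\cap R$ has order divisible by $3^a$.

If $O_3(R)$ is noncyclic, let $V$ be its subgroup given by (F). It contains $Z$. Hence $R\cap VK=V$ and $h=|V|\,|G/VK|$. The image of $c_R$ in the odd-order group $G/VK$ has order divisible by $3^{a-1}$. Corollary 6 gives $\nu_3(h)\ge2+2(a-1)+1$, which is (C1).

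It remains to exclude the case that $O_3(R)$ is cyclic. In that case $R/O_3(R)$ is an odd-order subgroup of $\mathrm{Aut}(O_3(R))$, so $R$ is a cyclic 3-group. The group $G$ acts on $R$ through a cyclic quotient of $E$, of order $3^i\le\max(3,f_3)$, and $|[R,G]|=3^i$. Therefore $R_1=Z[R,G]$ has order at most $\max(3,f_3)$.

The group $G/KR_1$ is a central extension of $E\le C_3\times C_f$. Its derived subgroup is a quotient of $\Lambda^2E$, and so has order at most $\gcd(3,f)$. Since $R\cap KR_1=R_1$, we get
$$3^a\le|G'\cap R|\le\max(3,f_3)\gcd(3,f)=3f_3\le(r_0^{2f}-1)_3.$$
This contradicts $3^a\nmid r^2-1$.

**Case 3: $K$ acts nontrivially on a chief factor $V$ of order $p^D$.** By the Jordan–Hölder theorem we may take $V$ inside $R$. The image of $K$ in $\mathrm{GL}_D(p)$ is a nontrivial perfect group, so it maps onto $L$. In particular $D\ge2$.

Let $\zeta\in\{0,1\}$ be the $p$-adic valuation of the order of the Schur multiplier of $L$. We claim that
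$$D\ge2b+3+\zeta,\qquad\text{unless }D=2\text{ and }b=\zeta=0.\tag{6}$$

- Suppose $b=0$. Only $\zeta=1$ needs proof. Then $p=3$, and $|L|$ does not divide $|\mathrm{GL}_3(3)|=2^5\cdot3^3\cdot13$. So $D\ge4$.
- Suppose $b\ge1$ in type II. Then $4p^b\mid r-\varepsilon$, so $r\ge11$ and $\zeta=0$. By (T3), $D\ge2p^b-1\ge2b+3$.
- Suppose $b\ge1$ in type III. Then $8p^b\mid r^2-1$. By (T3), $D\ge(r^2-1)/2\ge4p^b\ge2b+4$.

Types IV and V have $b=0$, so (6) is proved.

Suppose first that $\gcd(k_0,p-1)>1$. The group $R$ has an element of order $p^{a-b}$. So a $G$-chief series of $R$ has at least $a-b$ factors of $p$-power order. By (6), $D\ge b+2$, and hence $\nu_p|R|\ge a-b-1+D\ge a+1$. This gives (C2).

Now suppose $\gcd(k_0,p-1)=1$. We repeatedly factor out normal subgroups of $G$ inside the current image of $R$, as follows.

- If its $O_{p'}$ is nontrivial, factor this out.
- Otherwise, if its $O_p$ is noncyclic, factor out the subgroup given by (F). Call this subgroup a *layer*.

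Let $j$ be the number of layers, and let $G_*,K_*,R_*$ be the final images of $G,K,R$. Then $O_{p'}(R_*)=1$ and $O_p(R_*)$ is cyclic. By (5), $[K_*,R_*]=1$. It follows that $V$ occurs in a layer, and that $\zeta_*:=\nu_p|K_*\cap R_*|\le\zeta$.

Let $p^{b+a_*}$ be the $p$-part of the order of $c$ in $G_*$. Layers have exponent $p$, so
$$a\le b+a_*+j.\tag{7}$$
A power of the image of $c$ lies in $R_*$ and has order $p^{a_*}$. Its image in $G_*/K_*$ has order at least $p^{a_*-\zeta_*}$. By Lemma 5,
$$\nu_p(|G_*|/|L|)\ge\zeta_*+2(a_*-\zeta_*)\ge2a_*-\zeta.$$
If some layer has order at least $p^{2b+3+\zeta}$, then (7) gives
$$\nu_p(h)\ge(2a_*-\zeta)+2(j-1)+(2b+3+\zeta)\ge2a+1.$$

Otherwise, (6) shows that $b=\zeta=0$ and that $V$ is itself a layer, of order $p^2$. The image of $G$ in $\mathrm{GL}(V)$ is a nonsolvable subgroup of $\mathrm{SL}_2(p)$, so its order is divisible by $4$. Since $4\nmid s$, the image of $c$ has even order. Hence a power of $c$ acts on $V$ as $-1$.

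Thus $\langle c\rangle$ meets this layer trivially, and (7) improves to $a\le a_*+j-1$. So $\nu_p(h)\ge2a_*+2j\ge2a+2$. In both cases (C1) holds. ∎

### 5.3. Conclusion of the proof

Choose $(\sigma,\tau)$ as follows.

- If $|G|$ is odd, take $(1,1)$.
- If $G$ is solvable of even order, take $(2,e_2)$.
- Otherwise take $\sigma=\sigma_L$ and $\tau=\tau_L|K\cap R|_2$. Multiply $\tau$ by $3$ if (X) occurs.

By (3) and (4), this pair appears in the table. Moreover $e_2=\tau_2$, and $h'=|G|/(\sigma\tau)$ is an odd multiple of $k_0$.

Let $w$ be the product of those prime powers $p^a\,\|\,e$ that divide $\tau$. By Corollary 6 and Proposition 7, $h'$ covers each of the remaining prime powers. Let $u$ be the product of the remaining ones that satisfy (C2), and put $v=e/(uw)$.

By (C1)–(C3), the number $k=h'/(uv^2)$ is an integer multiple of $k_0$, and $(k,u,v)$ is admissible. In type I we have $3\mid k$ by (3). Finally, $s=|G|/e=\sigma(\tau/w)kv$. This proves Theorem A. ∎

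## 6. Proofs of Theorems B and C

We record two consequences of Theorem A and the definition of admissibility.

**(M)** If $\mathcal H(m^s)$ contains a regular origami, then so does $\mathcal H(m^{js})$ for every $j\ge1$. For even $j$, case (a) applies. For odd $j$, case (a) is preserved, and in case (b) we replace $k$ by $jk$. Hence $N'\mid N$ implies $m(N+1)\le m(N'+1)$.

**(R)** In an admissible triple, $k$ may be replaced by a divisor $k'\le uv$. Indeed, each prime $p\mid uv$ requires only one prime factor of $k$, and that factor is at most $p$.

**Proof of Theorem B.** Here $ms=2N$ is divisible by neither $4$ nor $3$. So (a) fails, and in (b) we have $3\nmid\sigma k$. This leaves exactly the listed types. Now apply (1). ∎

**Corollary 8.** Let $p\ge5$ be prime. Then $t(p^\alpha+1)=2p^\alpha+p^{\alpha-i}$, where $i$ is the least integer with $1\le i<\alpha$ such that all prime factors of $2p^i+1$ are $\equiv1\pmod p$. If there is no such $i$, then $p^\alpha+1\in\mathsf G(\infty)$. The latter holds for every $\alpha$ when $p\equiv1\pmod3$.

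*Proof.* In types II and III, $\sigma/2$ is not a prime power. So only type 0 occurs, with $m=2p^i$, $v=1$, $u=2p^i+1$ and $k=p^{\alpha-i}$. Admissibility is then the stated condition. If $p\equiv1\pmod3$, then $3\mid2p^i+1$ for all $i$. ∎

**Proof of Theorem C.** If $m(g)>1$, then $N=g-1$ is coprime to $6$.

*Part 1.* Suppose $m$ is odd. The type is then II or III, so $3\mid\sigma\tau\mid(m+1)s$. As $3\nmid s$, we get $m\equiv5\pmod6$.

Suppose $m$ is even. Then the type is 0 and $m\equiv2\pmod4$. We have $3\nmid u$ by admissibility, and $3\nmid mv$ because $3\nmid N$. Hence $m\equiv10\pmod{12}$.

*Part 3.* Suppose $m(N+1)=m$ is even, so that $N=mkv/2$. By (R) and (M), the divisor $N'=mk'v/2<(m+1)^3$ also satisfies $m(N'+1)=m$.

*Part 2, necessity.* Let $m$ be odd, and suppose genus $m+1$ has a regular origami in $\mathcal H(m_1^{s_1})$, where $m_1s_1=2m$. Theorem A excludes $s_1=1$ and $s_1=2$, so $m_1<m$. Every $g\in\mathsf G(m)$ has $m\mid g-1$, so (M) gives $m(g)\le m_1$. Thus $\mathsf G(m)$ is empty.

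*Part 2, sufficiency.* Let $e=m+1$ be divisible by $6$, and assume genus $m+1$ has no regular origami. Implied constants in this proof depend only on $m$.

Fix a large $z>e$. Consider the primes $r$ with
$$r\equiv1+2e\pmod{4e^2},\qquad r\equiv2\pmod p\quad\text{for all primes }p\le z,\ p\nmid e.$$
These conditions define a reduced residue class modulo some integer $W$. The integer
$$F(r)=r\cdot\frac{r-1}{2e}\cdot\frac{r+1}2$$
has no prime factor $\le z$. Put $N=mF(r)$. Type II, with $\tau=(r-1)/2$, $w=e$ and $k=u=v=1$, gives $m(N+1)\le m$. We show that equality holds for some $r$.

Suppose $m_1=m(N+1)<m$, and take the data (2) for $m_1$. Assume first that all prime factors of its $\sigma\tau$ are $\le z$. Then (R) gives a regular origami of genus $N'+1$, where $N'\mid N$ has only prime factors $\le z$. So $N'\mid m$, and (M) contradicts our assumption.

The data therefore have type II or III, with an odd prime power parameter $y>\sqrt z/2$. Moreover
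$$y^3-y\ \mid\ 2\sigma\tau\ \mid\ 4m(m_1+1)F(r).$$
If $y=r$, this gives $e\mid m_1+1$, which is impossible. Put $C=4m\cdot m!$ and $n_y=(y^3-y)/\gcd(y^3-y,C)$. Then $n_y\asymp y^3$ and $n_y\mid F(r)$. In particular, $n_y$ is coprime to $W$.

Suppose $r\mid n_y$. Then $y=ir+\delta$ with $|\delta|\le1$ and $1\le i\ll1$. Parity and $y\ne r$ give $i\ge2$. One of the numbers $ir\pm1$ divides $y^3-y$. It therefore divides $C(r^3-r)$, and hence $C(i^2-1)$. This bounds $r$.

So, apart from finitely many $r$, we have $r^2\equiv1\pmod{n_y}$. This places $r$ in one of $O(y^{1/10})$ classes modulo $n_y$. If $r\le X$, it also forces $y\ll X^{2/3}$.

We now count these primes $r\le X$, for $X$ large in terms of $z$. By the Brun–Titchmarsh inequality, the range $y\le X^{1/6}$ accounts for
$$\ll\frac X{\varphi(W)\log X}\sum_{y>\sqrt z/2}\frac{y^{1/10}}{\varphi(n_y)}\ll\frac{z^{-1/2}X}{\varphi(W)\log X}$$
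primes. The larger $y$ account for $\ll\sum y^{1/10}(X/y^3+1)\ll X^{3/4}$ primes.

Our residue class contains $\sim X/(\varphi(W)\log X)$ primes up to $X$. So if $z$ is large enough, infinitely many $r$ satisfy $m(N+1)=m$.

*Part 4.* An integer $m\le100$ with $m\equiv5\pmod6$ is a prime or a product of two distinct primes. So $m+1\in\mathsf G(\infty)$ by [BGL], and part 2 applies. The values $10,22,46,58,82$ come from Sophie Germain primes [BGL].

For $N=245$, only type 0 is possible in Theorem B. The value $m=10$ fails, while $m=70$ works with $(k,u,v)=(7,71,1)$. By part 1, $m(246)=70$.

Finally, let $m=34$ or $94$. Then $5\mid uv$. Since $\gcd(k,6)=1$, admissibility forces $5\mid v$ and $5\mid k$. So $25\mid N$, and (M) gives $m(g)\le m(26)=10$. ∎

## 7. Proof of Theorem D

### Finite $m$

We use a standard fact [Ha, Chapter 0]. Let $B$ be a set of integers greater than $1$ with $\sum_{b\in B}1/b<\infty$. Then the set of multiples of $B$ has a natural density, and its complement has density at least $\prod_{b\in B}(1-1/b)>0$.

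Let $A_m=\{N:m(N+1)\le m\}$. By Theorem B, (M) and (R), this is the set of multiples of a set $B_m$. The set $B_m$ consists of $2$, $3$, and numbers $m_1\sigma(\tau/w)kv/2$ coming from data (2) with $m_1\le m$ and $k\le m+1$.

Type 0 contributes finitely many elements. Each $r$ contributes $O_m(1)$ elements, all at least $r(r-1)/2$. So $\sum_{b\in B_m}1/b<\infty$. Therefore $A_m$ and $\mathsf G(m)=1+(A_m\setminus A_{m-1})$ have natural densities.

Suppose $N_0\in A_m\setminus A_{m-1}$. Then $jN_0\in A_m\setminus A_{m-1}$ whenever $j$ is divisible by none of the numbers $b/\gcd(b,N_0)$ with $b\in B_{m-1}$. These numbers exceed $1$ and have a convergent reciprocal sum. So such $j$ have positive density.

### The set $\mathsf G(\infty)$

Fix a large $z$, and let $X$ be large in terms of $z$. Implied constants are now absolute. Call an integer *rough* if it has no prime factor $\le z$. There are $\gg X/\log z$ rough integers $N\le X$. We show that most of them satisfy $N+1\in\mathsf G(\infty)$.

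Let $\omega(n,y)$ be the number of primes $\le y$ that divide $n$. Weighting by powers of $\omega(n,y)$, as below, is a standard device from [HT].

By Brun–Titchmarsh and partial summation, there is an absolute constant $C_0$ such that, for all primes $q\ge5$ and all $y\ge z$,
$$\sum_{p\le y,\ q\mid p^3-p}\frac1p\le\frac{C_0\log\log y}q.\tag{8}$$

We discard three sets of rough integers $N\le X$.

1. Those divisible by the square of a prime, or by $r(r\pm1)/2$ for some odd $r>z$. There are $O(X/z)$ of these.
2. Those with $\sum_{q\mid N}1/q>1/(10C_0)$, where $q$ runs over primes. By Markov's inequality there are $O(X/z)$ of these.
3. Those with $\omega(N,y)>1.1(1+\log\log y)$ for some $y\ge z$.

To count the third set, put $y_i=\exp(\exp i)$. Each $N$ in it has $\omega(N,y_i)>1.1\,i$ for some integer $i\ge\log\log z$. The standard upper bound for sums of nonnegative multiplicative functions [HT, Theorem 01] gives
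$$\sum_{N\le X\text{ rough}}1.1^{\omega(N,y_i)}\ll\frac X{\log z}\exp(0.1\,i).$$
Since $1.1\log1.1>0.104$, summing over $i$ shows that the third set has $O(X/(\log z)^{1.004})$ elements.

Suppose a remaining $N$ has a regular origami in genus $N+1$. Types II and III are excluded by the first condition. Hence $N=ds$ with $2d+1=uv$ and $s=kv$.

Admissibility and $3\nmid N$ force $d,s>1$, so $d,s>z$. Also $\gcd(d,s)=1$, because $N$ is squarefree. Every prime factor of $2d+1$ lies in the set of primes
$$\mathcal P(s)=\{p:\gcd(p^3-p,s)>1\}.$$
By (8) and the second condition,
$$\sum_{p\le y,\ p\in\mathcal P(s)}\frac1p\le0.1\log\log y\qquad(y\ge z).\tag{9}$$

Let $y$ be the power of $2$ with $y/2<d\le y$. Then $z<s\le2X/y$. The third condition and $1.1\log2<0.77$ give
$$1\ll(\log y)^{0.77}\,2^{-\omega(d,y)}\,2^{-\omega(s,y)}.\tag{10}$$

For any sets $\mathcal A,\mathcal B$ of primes $\le y$, the upper bound sieve [HR, Theorem 2.2] gives
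$$\#\{d\le y:\ p\nmid d\ (p\in\mathcal A),\ \ p\nmid2d+1\ (p\in\mathcal B)\}\ll y\prod_{p\in\mathcal A}\Big(1-\frac1p\Big)\prod_{p\in\mathcal B}\Big(1-\frac1p\Big).$$
Let $\mathcal B$ consist of the primes $\le y$ outside $\mathcal P(s)$. Let $\mathcal A$ contain all primes $\le z$, and each prime in $(z,y]$ independently with probability $1/2$. A rough $d$ avoids $\mathcal A$ with probability $2^{-\omega(d,y)}$. Taking expectations and using (9), we obtain
$$\sum_d2^{-\omega(d,y)}\ll\frac y{(\log z\,\log y)^{1/2}(\log y)^{0.9}}.$$
Here $d\le y$ runs over the rough integers for which all prime factors of $2d+1$ lie in $\mathcal P(s)$.

The same argument with $\mathcal B=\emptyset$ gives
$$\sum_{s\le2X/y\text{ rough}}2^{-\omega(s,y)}\ll\frac{X/y}{\big(\log z\,\log\min(y,2X/y)\big)^{1/2}}.$$

Now sum (10) over $d$, then over $s$, and then over the powers of two $y\in(z,2X/z)$. The number of remaining $N$ that admit a regular origami is
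$$\ll\frac X{\log z}\sum_y\frac{(\log y)^{-0.63}}{\big(\log\min(y,2X/y)\big)^{1/2}}\ll\frac X{\log z}\Big((\log z)^{-0.13}+(\log X)^{-0.13}\Big).$$
The two terms come from $y\le\sqrt{2X}$ and $y>\sqrt{2X}$ respectively.

So all but $O(X/(\log z)^{1.004})$ of the rough integers $N\le X$ satisfy $N+1\in\mathsf G(\infty)$. Fixing $z$ sufficiently large proves that $\mathsf G(\infty)$ has positive lower density. ∎
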